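# Area-enlargeable hypersurfaces and positive scalar curvature: a proof on a closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zadeh proved that a complete manifold with a finite spin cover cannot have uniformly positive scalar curvature if it is partitioned by an area-enlargeable hypersurface $N$ and admits a map to $N$ whose restriction to $N$ has non-zero degree. His proof, and its later refinements, use index theory over $C^*$-algebras on non-compact manifolds. We give a short proof that needs only the Lichnerowicz formula and the Atiyah–Singer formula for a finite-rank bundle on a closed manifold. It allows infinite enlarging covers and all dimensions, and it does not need the positivity to be uniform.

## 1. Introduction

Manifolds have no boundary, and $\kappa$ denotes scalar curvature. Each sphere $S^p$ has the unit round metric and a base point $*$. Norms of linear maps are operator norms.

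A closed connected oriented Riemannian $m$-manifold $N$ is *area-enlargeable* if for every $\varepsilon>0$ there are a Riemannian spin covering $q:\tilde N\to N$, possibly infinite, and a smooth map $f:\tilde N\to S^m$ such that $f=*$ outside a compact set, $\deg f\neq0$, and $|\Lambda^2df|\le\varepsilon$. Passing to a component, we may take $\tilde N$ connected. Rescaling the metric of $N$ does not affect the property.

**Theorem 1.** *Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$ that has a finite spin cover. Let $\Sigma\subset M$ be a closed oriented hypersurface, let $N$ be an area-enlargeable $(n-1)$-manifold, and let $\phi:M\to N$ be a continuous map with $\deg(\phi|_\Sigma)\ne0$. Then the scalar curvature of $M$ is not everywhere positive.*

The main result of Zadeh's paper [Za, Theorem 3.1] is the case where $M$ is non-compact and orientable and $\Sigma=N$ partitions $M$. Its conclusion is the weaker one that $\kappa$ is not uniformly positive.

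### Previous proofs

Gromov and Lawson [GL, §6] showed that $N\times\mathbb R$ has no complete metric of positive scalar curvature when $N$ is enlargeable, meaning that the maps $f$ contract lengths.

For area-enlargeable $N$, Zadeh extends the Roe–Higson partitioned index theorem to Hilbert $C^*$-module bundles. He then applies it to the flat infinite-dimensional bundle of Hanke and Schick [HS1, HS2]. Cecchini [C1] proved a Callias-type index theorem over $C^*$-algebras, which removes the need for uniform positivity in this approach. Zeidler [Ze1, Ze2] made the approach quantitative and streamlined its vanishing argument. The simplest previous route to the full theorem that I know combines [Ze2, §3] with the Hanke–Schick construction. It needs three substantial inputs:

1. Fredholm theory over $C^*$-algebras for Dirac operators on non-compact manifolds;
2. a partitioned or Callias-type index theorem in that setting;
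3. the Hanke–Schick non-vanishing theorem for infinite covers.

There are finite-rank arguments by Cecchini–Zeidler [CZ], Shi [S] and Liu [L], based on boundary value problems, Callias index theory or spectral flow. They start from almost flat finite-rank bundles detected on a closed hypersurface, which area-enlargeability supplies when the covers are finite. Karami, Zadeh and Sadegh [KZS] use a relative partitioned index theorem to treat metrics on $N\times\mathbb R$ in the coarse class of a product.

### What is new

The contribution is the proof. It uses none of (1)–(3). It also uses no relative index theorem, boundary value problem, spectral flow, or operator on a non-compact manifold. Zadeh's auxiliary Hilbert-module index theorem is bypassed rather than reproved.

The idea is to treat the two non-compact directions, across $\Sigma$ and along $\tilde N$, in the same way. Collapsing a collar of $\Sigma$ gives a map to $S^1$, which contracts all areas to zero. A cover of $M$ therefore carries two area-contracting maps to spheres. Their smash product need not contract the areas of mixed two-planes. So we keep the maps separate and take the tensor product of two pulled-back bundles, whose curvature has no mixed term.

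Doubling once in each direction produces a closed manifold. Two anticommuting potentials, one for each direction, then suppress the region where doubling has spoiled the curvature.

The individual devices have precedents. Doubling, bundles pulled back from spheres, and products with long circles go back to Gromov and Lawson. Deforming the Dirac operator where a map to a sphere is constant is the method of Zhang [Zh] and Cecchini [C2]. Potentials controlled through $a^2-|da|$ appear in [C2, Ze2, CZ], and several anticommuting potentials appear in Wang–Xie–Yu [WXY]. The new steps, to my knowledge, are Proposition 2 and the reduction of Theorem 1 to it.

### The facts used

Let $Z$ be a closed even-dimensional Riemannian spin manifold, with spinor bundle $\mathbb S$ and Clifford multiplication $c$. Let $W=W^+\oplus W^-$ be a direct sum of finite-rank Hermitian bundles with metric connections. The twisted Dirac operator $D$ on $\mathbb S\otimes W$ is elliptic, self-adjoint with domain $H^1$, and odd for the product grading. We use the following textbook facts.

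**Lichnerowicz formula** [LM, II.8.17]. In a local orthonormal frame $(e_j)$,
$$D^2=\nabla^*\nabla+\frac\kappa4+\sum_{j<k}c(e_j)c(e_k)\otimes R^W(e_j,e_k).$$

**Atiyah–Singer formula** [LM, III.13.10].
$$\operatorname{ind}D^+=\int_Z\hat A(Z)\,(\operatorname{ch}W^+-\operatorname{ch}W^-).$$

**Bundles on spheres.** For even $p\ge2$ there is a complex vector bundle $E\to S^p$ with $\int_{S^p}\operatorname{ch}E\neq0$, for instance a half-spinor bundle.

## 2. An inequality on closed manifolds

**Proposition 2.** *For integers $p_1,p_2\ge1$ there is a constant $C=C(p_1,p_2)>0$ with the following property. Let $Z$ be a closed Riemannian spin manifold of dimension $p_1+p_2$, not necessarily connected, and let*
$$F=(F_1,F_2):Z\to S^{p_1}\times S^{p_2}$$
*be a smooth map of non-zero degree. For $i=1,2$, let $\rho_i:Z\to[0,\infty)$ be a $1$-Lipschitz function such that $F_i=*$ on $\{\rho_i>0\}$, and let $r_i>0$. Put $G=\{\rho_1\le1+r_1\}\cap\{\rho_2\le1+r_2\}$. Then*
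$$\inf_G\Big(\kappa-C\sum_{i}|\Lambda^2dF_i|-\sum_{i}\frac4{r_i}\mathbf 1_{\{\rho_i\le1\}}\Big)\le0.\tag{1}$$

Nothing is assumed about the curvature of $Z$, or the derivatives of $F$, outside $G$.

**Proof.** In Steps 1–3 we assume that $p_1$ and $p_2$ are even.

*Step 1: the Dirac operator.* Fix a Hermitian bundle $E_i\to S^{p_i}$ with a metric connection and $\int\operatorname{ch}E_i\ne0$. Let $W_i=E_i\oplus\mathbb C^{\operatorname{rk}E_i}$, with the trivial connection on the second summand and grading $\gamma_i=1\oplus(-1)$. Let $\gamma_0$ be the grading of $\mathbb S$. Let $D$ be the Dirac operator on
$$\mathbb S\otimes F_1^*W_1\otimes F_2^*W_2,\qquad\text{graded by }\gamma_0\otimes\gamma_1\otimes\gamma_2 .$$
The class $\omega_i=\operatorname{ch}E_i-\operatorname{rk}E_i$ lies in the top cohomology of $S^{p_i}$. Hence
$$\operatorname{ind}D^+=\int_Z\hat A(Z)\,F_1^*\omega_1\,F_2^*\omega_2=\deg F\cdot\int_{S^{p_1}}\omega_1\cdot\int_{S^{p_2}}\omega_2\neq0.\tag{2}$$

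The curvature of $F_i^*W_i$ is $R^{W_i}\circ\Lambda^2dF_i$, and curvatures add under tensor products. Set
$$C=4\binom{p_1+p_2}{2}\max_i\|R^{W_i}\|_\infty,\qquad P=\kappa-C\sum_i|\Lambda^2dF_i|.$$
The Lichnerowicz formula gives
$$\|Du\|^2\ge\frac14\int_ZP\,|u|^2\qquad(u\in H^1).\tag{3}$$

*Step 2: two anticommuting potentials.* The two summands of $W_i$ have equal rank, so the fibre of $W_i$ over $*$ has an odd self-adjoint involution. Using a cut-off function, extend it to a smooth odd self-adjoint endomorphism $\sigma_i$ of $W_i$ with $|\sigma_i|\le1$. Omitting pull-backs from the notation, put
$$\tau_1=\gamma_0\otimes\sigma_1\otimes1,\qquad\tau_2=\gamma_0\otimes\gamma_1\otimes\sigma_2 .$$
These endomorphisms are odd and self-adjoint, and have norm at most $1$. They anticommute with each other and with Clifford multiplication. On the open set $\{\rho_i>0\}$ the map $F_i$ is constant with value $*$, so there $\tau_i$ is parallel and $\tau_i^2=1$.

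Let $a_i$ be a real Lipschitz function on $Z$ that vanishes on $\{\rho_i=0\}$, and put $\Phi=a_1\tau_1+a_2\tau_2$. Then $\Phi$ preserves $H^1$. Since $a_i\nabla\tau_i=0$ and $a_i^2\tau_i^2=a_i^2$, we have almost everywhere
$$\Phi^2=a_1^2+a_2^2,\qquad D\Phi+\Phi D=c(da_1)\tau_1+c(da_2)\tau_2 .$$
Expanding the square and using (3), we obtain for $u\in H^1$
$$\|(D+\Phi)u\|^2\ge\int_ZQ\,|u|^2,\qquad Q=\frac P4+\sum_i\big(a_i^2-|da_i|\big).\tag{4}$$

The operator $D+\Phi$ is odd and self-adjoint. As an operator $H^1\to L^2$ it is a compact perturbation of $D$, so by (2) it has non-zero index and hence non-zero kernel. By (4), **$Q$ cannot be positive almost everywhere.**

*Step 3: choice of the potentials.* For $T>\max_i(1/r_i)$, take $a_i=\mu_i\circ\rho_i$, where $\mu_i$ is the Lipschitz function
$$\mu_i(t)=\begin{cases}t/r_i,&0\le t\le1,\\[2pt] (1+r_i-t)^{-1},&1\le t\le1+r_i-1/T,\\[2pt] T,&t\ge1+r_i-1/T.\end{cases}$$
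On the three intervals, $\mu_i'$ equals $1/r_i$, $\mu_i^2$ and $0$ respectively. We have $|d\rho_i|\le1$ almost everywhere, and $da_i=0$ almost everywhere on each level set of $\rho_i$. Therefore, almost everywhere,
$$a_i^2-|da_i|\ge-\frac1{r_i}\mathbf 1_{\{\rho_i\le1\}}\ \text{ on }Z,\qquad a_i^2-|da_i|=T^2\ \text{ on }\{\rho_i>1+r_i\}.$$

Suppose that (1) fails. Then the first estimate gives $Q>0$ almost everywhere on $G$, for every $T$. At each point outside $G$, some $\rho_i$ exceeds $1+r_i$. So almost everywhere outside $G$,
$$Q\ge\frac14\min_ZP+T^2-\frac1{r_1}-\frac1{r_2},$$
which is positive for large $T$. This contradicts Step 2 and proves the proposition for even $p_1,p_2$.

*Step 4: odd dimensions.* We show that the proposition for $(p_1+1,p_2)$ implies the proposition for $(p_1,p_2)$. The same argument applies to $p_2$, so this covers all remaining cases.

Fix a smooth map $k:S^{p_1}\times S^1\to S^{p_1+1}$ of degree one with $k(\{*\}\times S^1)=*$, by collapsing the complement of a small ball. Choose $L\ge1$ with $|dk|\le L$. Give $Z'=Z\times S^1$ the product metric in which the circle has radius $R$. Put $F_1'(z,\theta)=k(F_1(z),\theta)$, and pull back $F_2,\rho_1,\rho_2$ to $Z'$.

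These data satisfy the hypotheses for $(p_1+1,p_2)$. The scalar curvature is unchanged, and
$$|\Lambda^2dF_1'|\le L^2\big(|\Lambda^2dF_1|+R^{-1}\|dF_1\|_\infty\big).$$
Apply (1) on $Z'$ and let $R\to\infty$. This gives (1) on $Z$ with $C(p_1,p_2)=L^2C(p_1+1,p_2)$. ∎

## 3. Proof of Theorem 1

Suppose that $\kappa>0$ on $M$. After a homotopy, $\phi$ is smooth. Replace $M$ by a connected finite spin cover, $\Sigma$ by its preimage with the lifted orientation, and $\phi$ by its composite with the covering map. This multiplies $\deg(\phi|_\Sigma)$ by the number of sheets. So we may assume that $M$ is spin. Let $C=C(1,n-1)$.

*Step 1: the map to $S^1$.* Since $M$ and $\Sigma$ are oriented, $\Sigma$ has a compact tubular neighbourhood $K_1\cong\Sigma\times[-1,1]$, compatibly with the orientations. Wrapping the interval once around the circle gives a smooth map $f_1:M\to S^1$, equal to $*$ outside $K_1$, such that $\Sigma$ is the oriented preimage of a regular value $v_1\ne*$.

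Let $\rho_1=\operatorname{dist}(\cdot,K_1)$. This function is proper because $M$ is complete. Choose $r_1>0$ so large that $\kappa>4/r_1$ on the compact set $\{\rho_1\le1\}$. The set $V_1=\{\rho_1\le1+r_1\}$ is also compact, so
$$\eta:=\inf_{V_1}\Big(\kappa-\frac4{r_1}\mathbf 1_{\{\rho_1\le1\}}\Big)>0 .$$
Choose a smooth proper function $h_1:M\to[0,\infty)$ that vanishes on a neighbourhood of $V_1$.

*Step 2: the map to $S^{n-1}$.* Rescale the metric of $N$ so that $|d\phi|\le1$ on the compact set $\{h_1\le1\}$. Choose $\varepsilon>0$ and $r_2>0$ with
$$C\varepsilon+4/r_2<\eta.\tag{5}$$
Area-enlargeability provides a connected covering $q:\tilde N\to N$ and a smooth map $f_2:\tilde N\to S^{n-1}$ of non-zero degree, equal to $*$ outside a compact set $K_2$, with $|\Lambda^2df_2|\le\varepsilon$.

On the complete manifold $\tilde N$, put $\rho_2=\operatorname{dist}(\cdot,K_2)$. Choose a smooth proper function $h_2:\tilde N\to[0,\infty)$ that vanishes on a neighbourhood of the compact set $V_2=\{\rho_2\le1+r_2\}$.

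*Step 3: doubling twice.* Let
$$X=\{(x_1,x_2)\in M\times\tilde N:\ \phi(x_1)=q(x_2)\}.$$
The first projection $X\to M$ is a covering. Give $X$ the lifted metric and spin structure. Since $X$ is a closed subset of $M\times\tilde N$, the map
$$H:X\times\mathbb R^2\to\mathbb R^2,\qquad H(x_1,x_2,s_1,s_2)=\big(h_1(x_1)+s_1^2,\ h_2(x_2)+s_2^2\big)$$
is proper. By Sard's theorem it has a regular value $(b_1,b_2)\in(0,1)^2$. Put
$$Z=H^{-1}(b_1,b_2),$$
with the metric induced from the product $X\times\mathbb R^2$. This is a closed $n$-manifold. It is spin, because it has trivial normal bundle in a spin manifold. It has two further properties.

**(a)** *The projections $Z\to M$ and $Z\to\tilde N$ have differentials of norm at most $1$.* This is clear for the first. The second is locally the first followed by $q^{-1}\circ\phi$, and $h_1(x_1)\le1$ on $Z$.

**(b)** *Near any point with $x_1\in V_1$ and $x_2\in V_2$, the manifold $Z$ coincides with one of the four slices $X\times\{(\pm\sqrt{b_1},\pm\sqrt{b_2})\}$.* Indeed, $h_1$ and $h_2$ vanish nearby. In particular, the scalar curvature of $Z$ at such a point is that of $M$ at $x_1$.

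Define $F=(F_1,F_2):Z\to S^1\times S^{n-1}$ by
$$F_i(x_1,x_2,s_1,s_2)=\begin{cases}f_i(x_i),&s_i>0,\\ *,&s_i\le0.\end{cases}$$
At a point with $s_i=0$ we have $h_i(x_i)=b_i>0$, so $x_i\notin K_i$ and $F_i=*$ nearby. Thus $F$ is smooth.

*Step 4: the degree of $F$.* Let $\tilde\Sigma=\{(x_1,x_2)\in X:x_1\in\Sigma\}$, and let $\tilde\phi:\tilde\Sigma\to\tilde N$ be the second projection. It is proper because $\Sigma$ is compact. Its degree is $\deg(\phi|_\Sigma)$, because the preimages of a regular value $y$ correspond bijectively, with the same signs, to the preimages of $q(y)$ under $\phi|_\Sigma$.

Choose a regular value $v_2\neq*$ of $f_2\circ\tilde\phi$. Every point of $F^{-1}(v_1,v_2)$ has $s_i>0$ and $x_i\in K_i$ for both $i$. By (b), near such a point $Z$ is the slice $X\times\{(\sqrt{b_1},\sqrt{b_2})\}$, and there $F=(f_1(x_1),f_2(x_2))$. The equation $f_1(x_1)=v_1$ cuts out $\tilde\Sigma$ transversally in $X$. So $(v_1,v_2)$ is a regular value of $F$, and its preimage is one copy of $(f_2\circ\tilde\phi)^{-1}(v_2)$. The local signs agree up to one overall sign. Hence
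$$\deg F=\pm\deg(f_2\circ\tilde\phi)=\pm\deg f_2\cdot\deg(\phi|_\Sigma)\ne0 .$$

*Step 5: the contradiction.* Regard $\rho_i(x_i)$ as a function on $Z$. It is $1$-Lipschitz by (a), and $F_i=*$ wherever it is positive. So Proposition 2 applies, with
$$G=\{(x_1,x_2,s_1,s_2)\in Z:\ x_1\in V_1,\ x_2\in V_2\}.$$
We have $\Lambda^2dF_1=0$ because $S^1$ is one-dimensional, and $|\Lambda^2dF_2|\le\varepsilon$ by (a). By (b) and the definition of $\eta$, the left side of (1) is at least $\eta-C\varepsilon-4/r_2$. This is positive by (5), which contradicts Proposition 2. ∎

**Remark.** The spin hypothesis was used only to orient $M$ and to make $X$ spin. It can therefore be replaced by the assumption that $M$ is orientable and $w_2(M)=\phi^*w_2(N)$, since then $w_2(X)$ is the pull-back of $w_2(\tilde N)=0$. In particular, $N\times\mathbb R$ has no complete metric of positive scalar curvature for any area-enlargeable $N$, whether or not $N$ has a finite spin cover.
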